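# A short proof of Gaussian fluctuations for the directed polymer in the whole $L^2$-region

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $W_n$ be the normalized partition function of the directed polymer in dimension $d\ge3$, and let $W$ be its limit. Cosco and Nakajima proved that, throughout the $L^2$-region, $n^{(d-2)/4}(W-W_n)$ converges stably to $W$ times an independent Gaussian. We give a short self-contained proof. By expanding a square, we show that $W-W_n$ is asymptotic in $L^2$ to $W_nU_n$, where $U_n$ is independent of the environment up to time $n$. The variable $U_n$ is asymptotically Gaussian by the classical central limit theorem for independent summands. We use neither a martingale central limit theorem nor the polymer local limit theorem.

## 1. Introduction

### The theorem

Let $S$ be the simple random walk on $\mathbb Z^d$, $d\ge3$, started at $0$. Write $\mathrm E$ for its expectation, $\pi_d$ for its return probability, and
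$$p_t(x)=\mathrm P(S_t=x),\qquad u_t=\sum_xp_t(x)^2=p_{2t}(0).$$

A *site* is a pair $z=(t,x)$ with $t\in\{1,2,\dots\}$ and $x\in\mathbb Z^d$. The environment $(\omega_z)$ is i.i.d. and non-constant under $\mathbb P$, and $\lambda(\beta)=\log\mathbb Ee^{\beta\omega_z}$ is finite for all real $\beta$. Fix $\beta>0$ and put
$$\xi_z=e^{\beta\omega_z-\lambda(\beta)},\qquad \eta_z=\xi_z-1,\qquad \kappa=\mathbb E\eta_z^2=e^{\lambda(2\beta)-2\lambda(\beta)}-1.$$
Let $\mathcal F_n$ be generated by the environment at times $t\le n$. The normalized partition function
$$W_n=\mathrm E\Big[\prod_{t=1}^n\xi_{t,S_t}\Big],\qquad W_0=1,$$
is a positive $(\mathcal F_n)$-martingale. Its almost sure limit is denoted by $W$.

The $L^2$-region $0<\beta<\beta_2$ is defined by $(1+\kappa)\pi_d<1$. Since $\sum_{t\ge1}u_t=\pi_d/(1-\pi_d)$, this condition is equivalent to
$$\rho:=\kappa\sum_{t\ge1}u_t<1,$$
which we assume throughout. Set
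$$\gamma=\frac{d-2}2,\qquad M=\frac1{1-\rho}=\frac{1-\pi_d}{1-(1+\kappa)\pi_d},\qquad \mathcal Z_d=\frac2\gamma\Big(\frac d{4\pi}\Big)^{d/2},\qquad \sigma^2=\kappa M\mathcal Z_d .$$

A convergence in law is *stable* if the conditional laws given any event of positive probability converge. It is *mixing* if, in addition, their limit does not depend on the event.

**Theorem 1** (Cosco–Nakajima [CN, Theorem 1.1 and Corollary 1.2]). *Let $G$ be a standard Gaussian independent of $W$. For every $\beta\in(0,\beta_2)$, as $n\to\infty$,*
$$n^{\gamma/2}(W-W_n)\Rightarrow\sigma WG,\qquad n^{\gamma/2}\,\frac{W-W_n}{W_n}\Rightarrow\sigma G,\qquad n^{\gamma/2}\log\frac W{W_n}\Rightarrow\sigma G .$$
*The first convergence is stable and the other two are mixing.*

### Previous work

Comets and Liu [CL] proved the first two convergences for small $\beta$, using fourth-moment computations. Cosco and Nakajima [CN] reached the whole $L^2$-region. Theirs is the only proof of Theorem 1 that I know of. It has five ingredients:

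1. a stable martingale central limit theorem with random limiting variance;
2. the polymer local limit theorem of Sinai and Vargas [S, V];
3. an exponential-moment bound for random walk bridges, obtained from a Doob transform and isoperimetric heat kernel estimates;
4. a homogenization argument for the martingale bracket;
5. a separate verification of the conditional Lindeberg condition.

Junk and Lacoin [JL] recently gave a short proof of the polymer local limit theorem in the full weak disorder phase. Substituting it into [CN] still leaves ingredients 1, 4 and 5. Continuum analogues of Theorem 1 are due to Comets, Cosco and Mukherjee [CCM] for small $\beta$, and to Wang [Wa] in the entire $L^2$-region.

### What is new

We prove Theorem 1 without any of these five ingredients. Let $\|\cdot\|$ be the norm of $L^2(\mathbb P)$, and define
$$U_n=\mathbb E\big[W\mid\omega_{t,x}:t>n,\ x\in\mathbb Z^d\big]-1 .$$
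This variable is centered and independent of $\mathcal F_n$.

**Theorem 2.** *For every $\beta\in(0,\beta_2)$:*

*(a) $\ n^{\gamma/2}\,\|W-W_n-W_nU_n\|\to0$;*

*(b) $\ n^{\gamma/2}\,U_n\Rightarrow\sigma G$.*

I have not found the factorization (a) stated in the literature. Together with the independence of $U_n$ from $\mathcal F_n$, it accounts for the factor $W$ in the limit, for stability and for mixing.

The simplification comes from expanding $W$ at the *first* factor $\eta$ along the path. Martingale increments expand it at the *last* one. Their coefficients are point-to-point partition functions, which must then be analysed. At the first factor, the coefficient is just $p_t(x)$ times a shifted copy of $W$.

Several of the ideas have precedents:

- The martingale and the zero–one law for $\{W>0\}$ go back to Bolthausen [Bo].
- Splitting a partition function into early and late factors appears in work on spatial averages [CSZ, LZ] and on the two-dimensional polymer [CD].
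- In $d=2$, Caravenna and Cottini [CC] treat the product of the disorder and the partition function as an effective white noise. They also obtain Gaussian limits from independent boxes.
- The blocking in Section 4 is Bernstein's classical method [Be].
- The variance bound in Lemma 3 is known [CL, CN]. We reprove it by a standard kind of renewal argument.

### The two classical inputs

Beyond basic probability (martingale convergence, Kolmogorov's zero–one law and characteristic functions), we use two facts.

**The local limit theorem for the simple random walk** [La, Theorem 1.2.1]. For fixed $y$, we have $p_k(y)\sim2\,(d/(2\pi k))^{d/2}$ as $k\to\infty$ with $k\equiv|y|_1\pmod 2$. Hence, for fixed $m\ge0$ and $y$ with $p_m(y)>0$,
$$u_t=O(t^{-\gamma-1}),\qquad n^\gamma\sum_{t>n}p_{2t-m}(y)\to\mathcal Z_d. \tag{1}$$
The case $m=0$, $y=0$ shows that $\mathcal Z_d$ and $\sigma$ are the constants of [CN].

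**Lyapunov's central limit theorem.** For $\theta\in\mathbb R$ and $Y\in L^2$, put
$$\Delta_\theta(Y)=\big|\mathbb Ee^{i\theta Y}-e^{-\theta^2\|Y\|^2/2}\big|.$$
If the $\zeta_j$ are independent and centered, with $\sum_j\|\zeta_j\|^2<\infty$, then
$$\Delta_\theta\Big(\sum_j\zeta_j\Big)\le|\theta|^3\sum_j\mathbb E|\zeta_j|^3. \tag{2}$$
For one summand this is Taylor's formula. The general case follows from $|\prod a_j-\prod b_j|\le\sum|a_j-b_j|$, valid for numbers in the unit disc.

## 2. Expansion at the first site

Suppose that, for each site $z=(t,x)$, the variable $F_z\in L^2$ depends only on the environment at times strictly greater than $t$. Then the variables $\eta_zF_z$ are centered and orthogonal. Indeed, if $z'=(t',x')\ne z$ and $t\le t'$, then $\eta_z$ is centered and independent of the integrable variable $F_z\eta_{z'}F_{z'}$. Hence
$$\Big\|\sum_z\eta_zF_z\Big\|^2=\kappa\sum_z\|F_z\|^2, \tag{3}$$
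and the series converges in $L^2$ whenever the right side is finite.

Let $W_k^z$ and $W^z$ denote $W_k$ and $W$ computed in the environment shifted by $z=(t,x)$. They depend only on times greater than $t$. Apply $\mathrm E$ to the telescoping identity
$$\prod_{t=1}^n\xi_{t,S_t}=1+\sum_{t=1}^n\eta_{t,S_t}\prod_{s=t+1}^n\xi_{s,S_s}.$$
By the Markov property,
$$W_n=1+\sum_{t=1}^n\sum_xp_t(x)\,\eta_{t,x}W^{t,x}_{n-t}. \tag{4}$$

By (3), $\|W_n\|^2=1+\kappa\sum_{t=1}^nu_t\|W_{n-t}\|^2$. Since $1+\rho M=M$, induction gives $\|W_n\|^2\le M$. So $W_n\to W$ in $L^2$, and letting $n\to\infty$ in the recursion gives $\|W\|^2=M$. In particular,
$$v_n:=\|W-W_n\|^2=M-\|W_n\|^2\downarrow0 .$$

Now put
$$X_z=\eta_zW^z .$$
These variables are orthogonal, with $\|X_z\|^2=\kappa M$. By (3) and (4),
$$\Big\|1+\sum_{t,x}p_t(x)X_{t,x}-W_n\Big\|^2=\kappa\sum_{t=1}^nu_tv_{n-t}+\kappa M\sum_{t>n}u_t. \tag{5}$$
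The right side tends to $0$ by dominated convergence. This proves the first identity below, and the second follows by conditioning on the environment after time $n$:
$$W=1+\sum_{t\ge1}\sum_xp_t(x)X_{t,x},\qquad U_n=\sum_{t>n}\sum_xp_t(x)X_{t,x}. \tag{6}$$
Thus $\|U_n\|^2=\kappa M\sum_{t>n}u_t$, and (5) and (1) become
$$v_n=\kappa\sum_{t=1}^nu_tv_{n-t}+\|U_n\|^2,\qquad n^\gamma\|U_n\|^2\to\sigma^2. \tag{7}$$

## 3. The tail factorizes

**Lemma 3.** $\limsup_n n^\gamma v_n\le\sigma^2M$.

*Proof.* Take $\delta\in(0,1)$ with $q:=\rho\delta^{-\gamma}<1$, and let $n'=\lceil\delta n\rceil$. In the sum in (7), the terms with $n-t\ge n'$ contribute at most $\rho v_{n'}$, because $v$ is non-increasing. The other terms have $t>(1-\delta)n$. By (1), they contribute at most
$$C_\delta\,n^{-\gamma}\cdot\frac1n\sum_{j<n}v_j=o(n^{-\gamma}).$$
So $b_n=n^\gamma v_n$ satisfies
$$b_n\le q\,b_{n'}+\sigma^2+o(1).$$
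Since $n'\le n$, this gives $\max_{n\le N}b_n\le q\max_{n\le N}b_n+C$ with $C$ independent of $N$. Hence $(b_n)$ is bounded. Taking upper limits now gives $\limsup b_n\le\sigma^2/(1-q)$. Let $\delta\uparrow1$. ∎

**Proof of Theorem 2(a).** Fix $m\ge1$ and let $n\ge m$. We expand $\|(W-W_n)-W_mU_n\|^2$, starting with the cross term.

The Markov property at time $m$ gives
$$W=\sum_yW_m(y)\,W^{m,y},\qquad\text{where }\ W_m(y)=\mathrm E\Big[\mathbf 1_{\{S_m=y\}}\prod_{t=1}^m\xi_{t,S_t}\Big]. \tag{8}$$
The sum runs over the finitely many $y$ with $p_m(y)>0$, and $\sum_yW_m(y)=W_m$. Shifting (6) gives
$$W^{m,y}=1+\sum_{t>m}\sum_xp_{t-m}(x-y)X_{t,x}.$$
By orthogonality and (1),
$$n^\gamma\,\mathbb E[W^{m,y}U_n]=\kappa Mn^\gamma\sum_{t>n}\sum_xp_{t-m}(x-y)\,p_t(x)=\kappa Mn^\gamma\sum_{t>n}p_{2t-m}(y)\to\sigma^2 .$$

The pair $(W^{m,y},U_n)$ is independent of $\mathcal F_m$. Also $\mathbb E[W_nW_mU_n]=0$, because $U_n$ is centered and independent of $\mathcal F_n$. Therefore
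$$n^\gamma\,\mathbb E\big[(W-W_n)W_mU_n\big]=\sum_y\mathbb E[W_m(y)W_m]\;n^\gamma\,\mathbb E[W^{m,y}U_n]\to\sigma^2\|W_m\|^2 .$$
By independence and (7), $n^\gamma\|W_mU_n\|^2$ has the same limit. With Lemma 3, we obtain
$$\limsup_n\,n^\gamma\|W-W_n-W_mU_n\|^2\le\sigma^2\big(M-2\|W_m\|^2+\|W_m\|^2\big)=\sigma^2v_m .$$

Independence also gives $n^\gamma\|(W_n-W_m)U_n\|^2\to\sigma^2v_m$. By the triangle inequality,
$$\limsup_n\,n^{\gamma/2}\|W-W_n-W_nU_n\|\le2\sigma\sqrt{v_m}.$$
Let $m\to\infty$. ∎

## 4. The second factor is Gaussian

**Proof of Theorem 2(b).** By (6),
$$G_n:=n^{\gamma/2}U_n=\sum_za_zX_z,\qquad\text{where }\ a_{t,x}=n^{\gamma/2}p_t(x)\mathbf 1_{\{t>n\}}.$$
By (1), $\sum_za_z^2$ is bounded in $n$, and $\sup_za_z^2\le n^\gamma\sup_{t>n}u_t\to0$. Hence $\sum_za_z^3\to0$.

Fix $m\ge3$ and tile $\mathbb Z^{1+d}$ by a grid of cubes $Q$ with $m^2$ points per side. Call a site $z$ *good* if $z+\{-m,\dots,m\}^{1+d}$ lies in a single cube, and *bad* otherwise. Each site is bad for at most a fraction $2(d+1)/m$ of the finitely many translates of the grid. By averaging, we can choose a translate, depending on $n$, for which
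$$\sum_{z\text{ bad}}a_z^2\le\frac{2(d+1)}m\sum_za_z^2 .$$
Define
$$\zeta_Q=\sum_{z\in Q,\ z\text{ good}}a_z\,\eta_zW_m^z,\qquad G_n'=\sum_Q\zeta_Q .$$
By (3), with $C$ independent of $n$ and $m$,
$$\|G_n-G_n'\|^2=\kappa v_m\sum_{z\text{ good}}a_z^2+\kappa M\sum_{z\text{ bad}}a_z^2\le C\Big(v_m+\frac1m\Big). \tag{9}$$

The walk moves at most distance $m$ in $m$ steps, so $\zeta_Q$ depends only on the environment in $Q$. The $\zeta_Q$ are therefore independent, and they are centered. The number $c_m=\mathbb E|\eta_zW_m^z|^3$ does not depend on $z$. It is finite because $\eta_zW^z_m$ is a polynomial in finitely many weights $\xi$. By (2) and Hölder's inequality,
$$\Delta_\theta(G_n')\le|\theta|^3\sum_Q\mathbb E|\zeta_Q|^3\le|\theta|^3\,m^{4(d+1)}c_m\sum_za_z^3\xrightarrow[n\to\infty]{}0 .$$

Both $Y\mapsto\mathbb Ee^{i\theta Y}$ and $Y\mapsto e^{-\theta^2\|Y\|^2/2}$ are $|\theta|$-Lipschitz on $L^2$. So (9) gives
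$$\limsup_n\Delta_\theta(G_n)\le2|\theta|\sqrt{C(v_m+1/m)} .$$
Let $m\to\infty$. Since $\|G_n\|^2\to\sigma^2$ by (7), we conclude that $\mathbb Ee^{i\theta G_n}\to e^{-\theta^2\sigma^2/2}$. ∎

## 5. Proof of Theorem 1

First, $W>0$ almost surely. Indeed, the coefficients $W_m(y)$ in (8) are positive, so $\{W=0\}=\bigcap_y\{W^{m,y}=0\}$ almost surely, for every $m$. By Kolmogorov's zero–one law this event has probability $0$ or $1$, and $\mathbb EW=1$ rules out $1$.

By Theorem 2(a), $R_n:=n^{\gamma/2}(W-W_n)-W_nG_n$ tends to $0$ in probability. So does $R_n/W_n$, since $W_n\to W>0$. Moreover, $(G_n)$ is tight, and $\log(W/W_n)=(1+o(1))(W-W_n)/W_n$ almost surely. Up to errors that vanish in probability, the three sequences in Theorem 1 are therefore
$$W_nG_n,\qquad G_n,\qquad G_n .$$
Such errors do not affect limits in law, even conditionally on a fixed event.

Let $(V_n,V)$ be either $(W_n,W)$ or $(1,1)$, and let $B$ be any event. By martingale convergence, $h_n=\mathbb P(B\mid\mathcal F_n)$ tends to $h=\mathbb P(B\mid\mathcal F_\infty)$ almost surely and in $L^1$. By Theorem 2(b), the characteristic function $\varphi_n(s)$ of $G_n$ tends to $e^{-\sigma^2s^2/2}$ locally uniformly. Since $G_n$ is $\mathcal F_\infty$-measurable and independent of $\mathcal F_n$,
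$$\mathbb E\big[\mathbf 1_Be^{i\theta V_nG_n}\big]=\mathbb E\big[h\,e^{i\theta V_nG_n}\big]=\mathbb E\big[h_n\,\varphi_n(\theta V_n)\big]+o(1).$$
By bounded convergence, the right side tends to
$$\mathbb E\big[h\,e^{-\theta^2\sigma^2V^2/2}\big]=\mathbb E\big[\mathbf 1_B\,e^{-\theta^2\sigma^2V^2/2}\big].$$

Thus, conditionally on any $B$ of positive probability, $V_nG_n$ converges in law to $\sigma VG$, with $G$ a standard Gaussian independent of $(V,\mathbf 1_B)$. For $V=W$ this is the stable convergence. For $V=1$ the limit does not depend on $B$, so the convergence is mixing. ∎

**Remark (two moments suffice).** Theorems 1 and 2 hold for any i.i.d. positive weights $\xi_z$ with mean $1$ and variance $\kappa$ such that $\rho<1$. A higher moment was used only to get $c_m<\infty$ in Section 4. To avoid it, replace $\eta_zW_m^z$ there by the bounded variable
$$X_z'=\big(\eta_z\wedge m-\mathbb E[\eta_z\wedge m]\big)\,(W_m^z\wedge m).$$
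Its two factors are independent and converge in $L^2$ to $\eta_z$ and $W^z$, so $\|X_z-X'_z\|\to0$ as $m\to\infty$. Variables $X$ or $X'$ attached to different sites are orthogonal, by the argument for (3). Hence the equality in (9) holds with $\|X_z-X_z'\|^2$ in place of $\kappa v_m$, and the rest of the proof is unchanged.

## References

[Be] S. Bernstein, *Sur l'extension du théorème limite du calcul des probabilités aux sommes de quantités dépendantes*, Math. Ann. 97 (1927), 1–59.

[Bo] E. Bolthausen, *A note on the diffusion of directed polymers in a random environment*, Comm. Math. Phys. 123 (1989), 529–534.

[CC] F. Caravenna and F. Cottini, *Gaussian limits for subcritical chaos*, arXiv:2112.08242.

[CCM] F. Comets, C. Cosco and C. Mukherjee, *Space-time fluctuation of the Kardar–Parisi–Zhang equation in $d\ge3$ and the Gaussian free field*, arXiv:1905.03200.

[CD] C. Cosco and A. Donadini, *On the central limit theorem for the log-partition function of 2D directed polymers*, arXiv:2402.14647.

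[CL] F. Comets and Q. Liu, *Rate of convergence for polymers in a weak disorder*, J. Math. Anal. Appl. 455 (2017), 312–335.

[CN] C. Cosco and S. Nakajima, *Gaussian fluctuations for the directed polymer partition function in dimension $d\ge3$ and in the whole $L^2$-region*, Ann. Inst. Henri Poincaré Probab. Stat. 57 (2021), no. 2; arXiv:1903.00997.

[CSZ] F. Caravenna, R. Sun and N. Zygouras, *The two-dimensional KPZ equation in the entire subcritical regime*, Ann. Probab. 48 (2020), 1086–1127.

[JL] S. Junk and H. Lacoin, *Local limit theorem for directed polymers in a random environment in the full weak disorder regime*, arXiv:2611.02998.

[La] G. F. Lawler, *Intersections of Random Walks*, Birkhäuser, 1991.

[LZ] D. Lygkonis and N. Zygouras, *Edwards–Wilkinson fluctuations for the directed polymer in the full $L^2$-regime for dimensions $d\ge3$*, arXiv:2005.12706.

[S] Ya. G. Sinai, *A remark concerning random walks with random potentials*, Fund. Math. 147 (1995), 173–180.

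[V] V. Vargas, *A local limit theorem for directed polymers in random media: the continuous and the discrete case*, Ann. Inst. Henri Poincaré Probab. Stat. 42 (2006), 521–534.

[Wa] T.-C. Wang, *On the space-time fluctuations of the SHE and KPZ equation in the entire $L^2$-regime for spatial dimensions $d\ge3$*, arXiv:2402.06874.
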